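\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propo}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\renewcommand{\Re}{{\rm Re}}
\renewcommand{\Im}{{\rm Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\hh}{\mathbb{H}^{2}}
\newcommand{\G}{{\bf G}}
\newcommand{\lt}{\mathcal{L}}
\newcommand{\zz}{\mathcal{Z}}
\newcommand{\res}{\mathcal{R}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\rr}{\varrho}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}

\begin{document}
\title[Resonances of abelian covers]{A variance proof of the uniform resonance gap for abelian covers of convex co-compact surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
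\keywords{Hyperbolic surfaces, Resonances, Abelian covers, Selberg zeta functions, Transfer operators}

\begin{abstract}
Let $X$ be a non-elementary convex co-compact hyperbolic surface with critical exponent $\delta$. Naud proved that, in a fixed strip to the left of $\{\Re(s)=\delta\}$, the resonances of large abelian covers of $X$ are real and obey a Weyl law. We give a short proof of his theorem. The uniform Dolgopyat estimate, and the Fourier decay theorem on which it rests, are replaced by a variance computation for one eigenfunction of the transfer operator, with words of a fixed length. The computation treats high and low frequencies together. It also shows that $\delta-\Re(s)\geq c\min(1,|s-\delta|^2)$ for every resonance $s$ of every finite cover of $X$.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction and results}

Large abelian covers of a compact hyperbolic surface have many small eigenvalues. This goes back to Randol \cite{Randol}, and Brooks \cite{Brooks} related it to the poor expansion of the covering groups. In infinite area the Laplacian may have no eigenvalue at all, and the corresponding question concerns resonances. These solve a non self-adjoint problem, so one first has to show that the leading ones stay on the real axis.

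Throughout, $\Gamma\subset \mathrm{PSL}_2(\R)$ is a non-elementary, finitely generated Fuchsian group without elliptic or parabolic elements, and $X=\Gamma\backslash\hh$ has infinite area. Such a surface is called {\it convex co-compact}. We write $\Lambda$ for the limit set and $\delta\in(0,1)$ for its Hausdorff dimension. By \cite{MM}, the resolvent
$$(\Delta_X-s(1-s))^{-1}:C_0^\infty(X)\rightarrow C^\infty(X)$$
extends meromorphically to $\C$. Its poles, repeated according to multiplicity, form the set $\res_X$ of {\it resonances}. Our general reference is \cite{Borthwick}.

By a {\it sequence of abelian covers} we mean surfaces $X_j=\Gamma_j\backslash\hh$, where $\Gamma_j$ is normal in $\Gamma$, the group $\G_j=\Gamma/\Gamma_j$ is finite and abelian, and $|\G_j|\rightarrow\infty$. The purpose of this paper is to give a simple proof of the following theorem of Naud \cite[Theorem 1.1]{Naud18}, which strengthened a local result of Jakobson, Naud and Soares (see \cite{JNS}).

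\begin{thm}\label{main}
There is $\epsilon_0=\epsilon_0(\Gamma)>0$ such that the following holds for every sequence of abelian covers, with $J=[\delta-\epsilon_0,\delta]$.
\begin{enumerate}
\item For each $j$, the set $\res_{X_j}\cap\{\Re(s)\geq\delta-\epsilon_0\}$ is finite and lies in $J$.
\item There is a finite, absolutely continuous measure $\mu$ with support $J$ such that, along a subsequence,
$$\frac{1}{|\G_j|}\sum_{\lambda\in\res_{X_j}\cap J}F(\lambda)\longrightarrow\int_J F\,d\mu\qquad\text{for all }F\in C^0(J).$$
\item If $\lambda\in\res_X$ and $\varepsilon>0$ is small enough, there is $C_0>0$ such that the disc $D(\lambda,\varepsilon)$ satisfies, for all $j$,
$$C_0^{-1}|\G_j|\leq\#\big(\res_{X_j}\cap D(\lambda,\varepsilon)\big)\leq C_0|\G_j|.$$
\end{enumerate}
\end{thm}

The covers in \cite{Naud18} are obtained by reducing homology coordinates modulo large integers. We do not need this restriction.

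The hard part is to exclude resonances with $\Re(s)$ near $\delta$ and $|\Im(s)|$ large, uniformly in the cover. Two methods have been used for this kind of statement. The first is Dolgopyat's \cite{Dolg}, applied to one surface in \cite{Naud05} and to congruence covers by Oh and Winter \cite{OhWinter}. It constructs auxiliary operators which dominate the transfer operator on a cone of functions. The second is that of \cite{Naud18}, extended to all finite covers by Magee and Naud \cite{MN}. It relies on the Fourier decay theorem of Bourgain and Dyatlov \cite{BD}, whose proof uses the discretized sum-product theorem. (The recent elementary proof of Fourier decay in \cite{LS} requires $\delta>\frac12$, a range in which (1) already follows from self-adjointness.) Both methods iterate the transfer operator about $\log|\Im(s)|$ times, and both need a separate argument for bounded $\Im(s)$.

Here we estimate only an eigenfunction, and the number of iterations depends on $\Gamma$ alone. We use no cones, oscillatory integrals or Ruelle--Perron--Frobenius theorem, and we do not need to know that the length spectrum is non-lattice. Besides the Schottky model, the inputs are the standard facts on zeta functions listed in \S\ref{zeta} and Sullivan's estimate (\ref{AD}) for the measure of an interval. The same computation gives a bound for arbitrary covers.

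\begin{thm}\label{all}
There is $c_\Gamma>0$ such that every resonance $s$ of every finite cover of $X$ satisfies
$$\delta-\Re(s)\geq c_\Gamma\min(1,|s-\delta|^2).$$
\end{thm}

The closest earlier result is due to Soares \cite{Soares}. Starting from the estimate of \cite{MN}, he obtained a lower bound of order $t^2/\log(1/|t|)$ for small $t=\Im(s)$, and of order $1$ for large $t$.

Let us describe the idea. After normalization, a resonance $s=\sigma+it$ gives a function $g$ whose value at $x$ is an average of terms $g_\alpha(x)$, one for each inverse branch $\gamma_\alpha$. If $\sigma$ is close to $\delta$, the averaging loses almost no $L^2$ norm, so the variance is small and $g\approx g_\alpha$. At scale $1/|t|$, the function $g_\alpha$ oscillates at a frequency determined by the pole of $\gamma_\alpha$. Poles in different Schottky discs give different frequencies, and $g$ cannot follow both.

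Several ingredients are borrowed. Comparing two branches at points about $1/|t|$ apart, and measuring the result in $L^2$, is Dolgopyat's mechanism \cite{Dolg}; see also \cite{DJ}. Applying strict convexity to an eigenfunction is classical \cite{PP}, and \cite{Soares} does so quantitatively at a point of maximal modulus. Our regularity bound is a Lasota--Yorke inequality, written for a maximal difference quotient of the kind used for Sobolev spaces on metric spaces \cite{Hajlasz}. The reduction to characters, the symmetry which makes the leading zero real, and the use of Rouch\'e's theorem come from \cite{JNS,Naud18}. Our contribution is to keep both the convexity and the regularity estimates in $L^2$, so that the argument closes in one step.

In \S 2 we reduce Theorem \ref{main} to a description of the zeros of twisted zeta functions. In \S 3 we derive that description from two propositions, which are proved in \S 4 and \S 5. The main argument is \S\ref{core}.

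\section{Abelian covers and twisted zeta functions}

\subsection{Characters of abelian covers}
The group $\Gamma$ is free of rank $r\geq2$. Let $P:\Gamma\rightarrow\Z^r$ be its abelianization. The unitary characters of $\Gamma$ are
$$\chi_\theta(\gamma)=e^{2i\pi\langle\theta,P\gamma\rangle},\qquad\theta\in\T^r=\R^r/\Z^r.$$
With $L_j=P(\Gamma_j)$ we have $\G_j\simeq\Z^r/L_j$. The characters of $\G_j$ therefore correspond to the annihilator $\mathcal{S}_j\subset\T^r$ of $L_j$, a subgroup of order $|\G_j|$. Let $m_j$ be the uniform probability measure on $\mathcal{S}_j$.

\begin{lem}\label{haar}
For every neighbourhood $W$ of $0$ we have $\inf_j m_j(W)>0$. Along a subsequence, $m_j$ converges weakly to the Haar probability measure $m_H$ of a closed subgroup $H\subset\T^r$ of positive dimension.
\end{lem}

\begin{proof}
Cover $\T^r$ by finitely many sets $A_1,\dots,A_k$ with $A_i-A_i\subset W$. One of them contains at least $|\mathcal{S}_j|/k$ points of $\mathcal{S}_j$. Subtracting one such point from all of them gives $m_j(W)\geq1/k$.

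The Fourier transform of $m_j$ is the indicator function of $L_j$. Along a subsequence it converges pointwise to the indicator function of a subgroup $L\subset\Z^r$. Thus $m_j\rightarrow m_H$, where $H$ is the annihilator of $L$. Being finitely generated, $L$ lies in $L_j$ for all large $j$ in the subsequence. So $L$ has infinite index, and $\dim H>0$.
\end{proof}

\subsection{Zeta functions and their zeros}\label{zeta}
For a finite-dimensional unitary representation $(\rr,V)$ of $\Gamma$, put
$$\zz(s,\rr)=\prod_{[\gamma]}\prod_{k\geq0}\det\left(1-\rr(\gamma)e^{-(s+k)l(\gamma)}\right).$$
Here $[\gamma]$ runs over the primitive conjugacy classes and $l(\gamma)$ is the translation length. We abbreviate $\zz(s,\chi_\theta)$ to $\zz(s,\theta)$, so that $\zz(s,0)$ is the Selberg zeta function $Z_\Gamma(s)$. We use the following known facts.

\begin{itemize}
\item[(Z1)] The product converges and has no zero for $\Re(s)>\delta$. It extends to an entire function, given by the Fredholm determinant (\ref{det}) below. In particular $\zz(s,\theta)$ is holomorphic in $(s,\theta)\in\C\times\C^r$. See \cite{FP,JNS,MN}.
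\item[(Z2)] If $\Gamma'\subset\Gamma$ has finite index and $\rr$ is the permutation representation on $\ell^2(\Gamma/\Gamma')$, then $Z_{\Gamma'}(s)=\zz(s,\rr)$. This is the Venkov--Zograf formula; see \cite{FP,MN}.
\item[(Z3)] For such $\Gamma'$, the order of vanishing of $Z_{\Gamma'}$ at $\lambda$ is the multiplicity of $\lambda$ as a resonance of $\Gamma'\backslash\hh$, plus $[\Gamma:\Gamma']\,q(\lambda)$. Here $q(-k)=(2k+1)(r-1)$ for integers $k\geq0$, and $q=0$ elsewhere. See \cite{PatPerry,BJP} or \cite[Theorem 10.1]{Borthwick}, and note that the cover has Euler characteristic $[\Gamma:\Gamma'](1-r)$.
\item[(Z4)] The point $\delta$ is a resonance of $X$ of multiplicity one, hence a simple zero of $Z_\Gamma$. See \cite{Patterson} or \cite[Chapter 14]{Borthwick}.
\end{itemize}

Splitting $\ell^2(\G_j)$ into characters, we get from (Z2)
\begin{equation}\label{factor}
Z_{\Gamma_j}(s)=\prod_{\theta\in\mathcal{S}_j}\zz(s,\theta).
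\end{equation}
Replacing $\gamma$ by $\gamma^{-1}$ in the defining product gives, for $\theta\in\T^r$,
\begin{equation}\label{sym}
\overline{\zz(s,\theta)}=\zz(\overline{s},\theta).
\end{equation}

\begin{thm}\label{zeros}
There are $\epsilon_0\in(0,\delta)$, an open Euclidean ball $U\subset\T^r$ centred at $0$ of radius less than $\frac12$, and a real analytic function $\varphi:U\rightarrow(-\infty,\delta]$ with $\varphi(0)=\delta$, such that:
\begin{enumerate}
\item the set $K=\{\theta\in U:\varphi(\theta)\geq\delta-\epsilon_0\}$ is compact;
\item in the half-plane $\{\Re(s)\geq\delta-\epsilon_0\}$, the function $\zz(\cdot,\theta)$ has no zero if $\theta\notin K$, and has only the simple zero $\varphi(\theta)$ if $\theta\in K$.
\end{enumerate}
\end{thm}

We assume this for the moment and deduce the main theorem.

\subsection{Proof of Theorem \ref{main}}
(1) By (Z3) and (\ref{factor}), the resonances of $X_j$ with $\Re(s)\geq\delta-\epsilon_0$ are the numbers $\varphi(\theta)$, $\theta\in\mathcal{S}_j\cap K$, listed with multiplicity. They are finite in number and lie in $J$.

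\smallskip
(2) Take $H$ from Lemma \ref{haar}, and let $\mu$ be the image under $\varphi$ of the restriction of $m_H$ to $K$. The set $H\cap U$ is a finite union of slices of the ball $U$ by parallel affine subspaces of positive dimension. On each slice, $m_H$ is a positive multiple of Lebesgue measure. No slice is contained in $K$, because its closure meets $\partial U$. Hence $\varphi$ is non-constant on every slice that meets $K$. By analyticity, its gradient along such a slice vanishes only on a null set, and elsewhere $\varphi$ can be used as one of the local coordinates. Thus $\mu$ is absolutely continuous. On the slice through $0$, the continuous function $\varphi$ takes every value in $J$, so the support of $\mu$ is $J$.

For $F\in C^0(J)$, let $\Phi=F\circ\varphi$ on $K$ and $\Phi=0$ off $K$. This bounded function is continuous outside $\{\varphi=\delta-\epsilon_0\}$, a set which is $m_H$-null because $\mu$ has no atoms. Therefore, along the subsequence,
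$$\frac{1}{|\G_j|}\sum_{\lambda\in\res_{X_j}\cap J}F(\lambda)=\int\Phi\,dm_j\longrightarrow\int\Phi\,dm_H=\int F\,d\mu.$$

\smallskip
(3) Take $\varepsilon$ so small that $\overline{D(\lambda,\varepsilon)}\setminus\{\lambda\}$ contains no integer and no zero of $Z_\Gamma$. Let $N(\theta)$ be the number of zeros of $\zz(\cdot,\theta)$ in $D(\lambda,\varepsilon)$. By (Z3) and (\ref{factor}),
\begin{equation}\label{count}
\#\big(\res_{X_j}\cap D(\lambda,\varepsilon)\big)=\sum_{\theta\in\mathcal{S}_j}\big(N(\theta)-q(\lambda)\big).
\end{equation}
Given $\theta_0$, apply Rouch\'e's theorem on a larger disc whose boundary avoids the zeros of $\zz(\cdot,\theta_0)$. This shows that $N$ is bounded near $\theta_0$. By compactness $N$ is bounded on $\T^r$, which gives the upper bound. Rouch\'e's theorem also gives $N(\theta)=N(0)\geq q(\lambda)+1$ near $\theta=0$. The lower bound then follows from Lemma \ref{haar}, provided that no term in (\ref{count}) is negative.

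This last point needs an argument only if $\lambda$ is a non-positive integer. Let $v(\theta)\leq N(\theta)$ be the order of $\zz(\cdot,\theta)$ at $\lambda$, and let $v_0=\min v$. The analytic function $\theta\mapsto\partial_s^{v_0}\zz(\lambda,\theta)$ is not identically zero, so the bounded function $v$ equals $v_0$ off a closed null set. Its average over $(d^{-1}\Z/\Z)^r$ therefore tends to $v_0$ as $d\rightarrow\infty$. That average is at least $q(\lambda)$, by (Z3) and (\ref{factor}) for the subgroup $P^{-1}(d\Z^r)$. Hence $N\geq v_0\geq q(\lambda)$ everywhere. \qed

\section{Schottky coding and transfer operators}

From now on, $C$ and $c$ denote positive constants which may change from line to line. They depend only on $\Gamma$ and on the Schottky data chosen below.

\subsection{Inverse branches}
By \cite{Button}, after a conjugation $\Gamma$ has the following form. There are open discs $\D_1,\dots,\D_{2r}\subset\C$, centred on $\R$ and with disjoint closures, and generators $\gamma_1,\dots,\gamma_{2r}$ such that
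$$\gamma_a(\D_a)=\widehat{\C}\setminus\overline{\D_{\bar a}},\qquad\gamma_{\bar a}=\gamma_a^{-1},\qquad\text{where }\bar a=a+r \bmod 2r.$$
Put $I_a=\overline{\D_a}\cap\R$. The limit set is a compact subset of $\R\cap\bigcup_a\D_a$, and it has infinitely many points in each disc.

Let $\W_n^b$ be the set of words $\alpha=\alpha_1\dots\alpha_n$ with $\alpha_{i+1}\neq\bar\alpha_i$ for all $i$ and $\alpha_n\neq b$. For such a word, $\gamma_\alpha=\gamma_{\alpha_1}\circ\dots\circ\gamma_{\alpha_n}$ maps $\overline{\D_b}$ into $\D_{\bar\alpha_1}$. There is $\kappa\in(0,1)$ such that
\begin{equation}\label{contr}
e^{-Cn}\leq\gamma_\alpha'\leq C\kappa^n\qquad\text{on }I_b.
\end{equation}
The lower bound is the chain rule. The upper bound holds because each $\gamma_a:\D_b\rightarrow\D_{\bar a}$ has relatively compact image, and so contracts the Poincar\'e metrics by a uniform factor; see \cite[Chapter 15]{Borthwick}.

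Put $\tau_\alpha=\log\gamma_\alpha'$ on $I_b$. The pole $z_\alpha=\gamma_\alpha^{-1}(\infty)$ lies in $I_{\alpha_n}$, and
$$\tau_\alpha'(x)=\frac{-2}{x-z_\alpha},\qquad|\tau_\alpha'(x)-\tau_\beta'(x)|=\frac{2|z_\alpha-z_\beta|}{|x-z_\alpha|\,|x-z_\beta|}.$$
The intervals $I_a$ are compact and disjoint. So for $\alpha,\beta\in\W_n^b$ we have on $I_b$
\begin{equation}\label{poles}
|\tau_\alpha'|\leq C,\qquad\text{and}\qquad|\tau_\alpha'-\tau_\beta'|\geq c\quad\text{if }\alpha_n\neq\beta_n.
\end{equation}

The transfer operator acts on square integrable holomorphic functions $f:\bigcup_b\D_b\rightarrow V$ by
$$\lt_{s,\rr}f(z)=\sum_{a\neq b}\gamma_a'(z)^s\rr(\gamma_a)^{-1}f(\gamma_az),\qquad z\in\D_b,$$
where the power is defined by the logarithm that is real on $I_b$. It is of trace class, and the identity referred to in (Z1) is
\begin{equation}\label{det}
\zz(s,\rr)=\det(1-\lt_{s,\rr}).
\end{equation}
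Thus a zero $s$ provides $f\neq0$ with $\lt_{s,\rr}f=f$. This equation extends $f$ holomorphically past the closed discs, so $f$ is smooth on each $I_b$. By the identity theorem, $f$ does not vanish identically on $\Lambda$.

\subsection{Two non-vanishing results}

\begin{propo}\label{key}
There is $c_\Gamma>0$ such that for every finite-dimensional unitary representation $\rr$ and every zero $s$ of $\zz(\cdot,\rr)$,
$$\delta-\Re(s)\geq c_\Gamma\min(1,|s-\delta|^2).$$
\end{propo}

\begin{propo}\label{point}
If $\theta\in\T^r$ and $\zz(\delta,\theta)=0$, then $\theta=0$.
\end{propo}

Theorem \ref{all} follows at once from Proposition \ref{key}, (Z2) and (Z3).

\begin{proof}[Proof of Theorem \ref{zeros}]
By (Z4) and the implicit function theorem, there are a disc $D_0$ centred at $\delta$ and a small ball $U$ centred at $0$ such that, for $\theta\in U$, the function $\zz(\cdot,\theta)$ has exactly one zero $\varphi(\theta)$ in $D_0$. This zero is simple and depends analytically on $\theta$. It is real by uniqueness and (\ref{sym}), and it is at most $\delta$ by (Z1).

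Suppose that $\zz(s_k,\theta_k)=0$ and $\Re(s_k)\rightarrow\delta$. Proposition \ref{key} gives $s_k\rightarrow\delta$. By Proposition \ref{point}, the only possible limit point of $(\theta_k)$ in $\T^r$ is then $0$. Hence, for small $\epsilon_0\in(0,\delta)$, every zero $(s,\theta)$ with $\Re(s)\geq\delta-\epsilon_0$ lies in $D_0\times\frac12U$. This proves (2). It also shows that $K$, which is closed in $U$, lies in $\frac12U$. This proves (1).
\end{proof}

\section{A variance estimate at all frequencies}

\subsection{Choosing a branch at random}
Let $\omega$ be the $\delta$-dimensional Hausdorff measure on $\Lambda$, so that $d\omega(\gamma z)=\gamma'(z)^\delta d\omega(z)$ for $\gamma\in\Gamma$. Write $B(x,u)=[x-u,x+u]$. Sullivan \cite{Sullivan} proved that
\begin{equation}\label{AD}
cu^\delta\leq\omega(B(x,u))\leq Cu^\delta\qquad(x\in\Lambda,\ 0<u\leq1);
\end{equation}
see also \cite[Lemma 14.13 and Theorem 14.14]{Borthwick}. We use a marginal of his invariant measure on pairs of points, with density
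$$h(x)=\int_{\Lambda\setminus I_b}|x-z|^{-2\delta}\,d\omega(z),\qquad x\in I_b.$$
The function $h$ is smooth and positive on each $I_b$. Let $\nu$ be the probability measure proportional to $h\omega$. It also satisfies (\ref{AD}), and in particular its support is $\Lambda$. For $x\in I_b$ and $\alpha\in\W_n^b$, set
$$p_\alpha(x)=\gamma_\alpha'(x)^\delta\,\frac{h(\gamma_\alpha x)}{h(x)}.$$
At a point of $I_b$, sums over $\alpha$ always run over $\W_n^b$.

\begin{lem}\label{chain}
For all $n\geq1$ and $x,y\in I_b$:
\begin{itemize}
\item[(a)] $\sum_\alpha p_\alpha(x)=1$, and $\sum_{\alpha:\,\alpha_n=a}p_\alpha(x)\geq c$ for each $a\neq b$;
\item[(b)] $\int\sum_\alpha p_\alpha\cdot(F\circ\gamma_\alpha)\,d\nu=\int F\,d\nu$ for every bounded Borel function $F$;
\item[(c)] $p_\alpha(y)\leq Cp_\alpha(x)$ and $|p_\alpha(y)-p_\alpha(x)|\leq Cp_\alpha(x)|y-x|$.
\end{itemize}
\end{lem}

\begin{proof}
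Let $a\neq b$. We have $\Lambda\setminus I_{\bar a}=\gamma_a(\Lambda\cap I_a)$ and $|\gamma_ax-\gamma_az|^2=\gamma_a'(x)\gamma_a'(z)|x-z|^2$. A change of variables gives
$$\gamma_a'(x)^\delta h(\gamma_ax)=\int_{\Lambda\cap I_a}|x-z|^{-2\delta}\,d\omega(z).$$
Summing over $a\neq b$ yields $\sum_{a\neq b}p_a(x)=1$. Another change of variables gives $\int_{\Lambda\setminus I_a}p_a\cdot(F\circ\gamma_a)\,d\nu=\int_{I_{\bar a}}F\,d\nu$, and summing over all $a$ yields (b) for $n=1$. Both identities extend to all $n$ by induction, since $p_{\alpha a}(x)=p_a(x)p_\alpha(\gamma_ax)$. The same relation shows that the second sum in (a) equals $p_a(x)\geq c$. Finally, $|(\log p_\alpha)'|\leq C$ by (\ref{contr}) and (\ref{poles}), which gives (c).
\end{proof}

Let $\bx$ be a random point with law $\nu$. Given $\bx$, let $\ba$ be a random word of length $n$, equal to $\alpha$ with probability $p_\alpha(\bx)$. By (b), {\it the point $\gamma_\ba\bx$ again has law $\nu$}. For a scalar or vector random variable $Y$ we write $\|Y\|=(\E|Y|^2)^{1/2}$.

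\subsection{Proof of Proposition \ref{key}}\label{core}
Let $\zz(s,\rr)=0$, and put
$$\zeta=s-\delta,\qquad\eta=\delta-\Re(s)\geq0.$$
The word length $n$ will be fixed at the end, in terms of $\Gamma$ only. The constants $C,c$ do not depend on $n$. We may assume that $n\eta\leq1$, since otherwise $\eta>1/n$ is already a bound of the required form.

Let $f$ be the eigenfunction provided by (\ref{det}). Put $g=f/h$, scaled so that $\|g(\bx)\|=1$. The equation $f=\lt_{s,\rr}^nf$ becomes
\begin{equation}\label{mean}
g(x)=\sum_\alpha p_\alpha(x)g_\alpha(x),\qquad g_\alpha(x):=e^{\zeta\tau_\alpha(x)}\rr(\gamma_\alpha)^{-1}g(\gamma_\alpha x).
\end{equation}

\medskip\noindent
{\it Step 1: the variance is small.} By (\ref{contr}) we have $|e^{\zeta\tau_\alpha}|\leq e^{Cn\eta}$, a bounded quantity. Since $\rr$ is unitary and $\gamma_\ba\bx$ has law $\nu$, it follows that $\|g_\ba(\bx)\|\leq e^{Cn\eta}$. By (\ref{mean}), $g(\bx)$ is the conditional expectation of $g_\ba(\bx)$ given $\bx$. Hence
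\begin{equation}\label{var}
\|g_\ba(\bx)-g(\bx)\|^2=\|g_\ba(\bx)\|^2-1\leq Cn\eta.
\end{equation}

\medskip\noindent
{\it Step 2: a Lipschitz bound in mean square.} For $x,y\in I_b$ define
$$g^*(x)=\sup_{z\in I_b\setminus\{x\}}\frac{|g(z)-g(x)|}{|z-x|},\qquad R_\alpha=R_\alpha(x,y)=e^{\zeta(\tau_\alpha(y)-\tau_\alpha(x))}.$$
As $g$ is smooth, $g^*$ is continuous and $M:=\|g^*(\bx)\|$ is finite. From $|\tau_\alpha'|\leq C$ and $|\Re(\zeta)|\leq1$ we get
\begin{equation}\label{R}
c\leq|R_\alpha|\leq C,\qquad|R_\alpha-1|\leq C|\zeta|\,|y-x|.
\end{equation}
By (\ref{contr}),
\begin{equation}\label{slow}
\begin{split}
|g_\alpha(y)-R_\alpha g_\alpha(x)|&=|e^{\zeta\tau_\alpha(y)}|\,|g(\gamma_\alpha y)-g(\gamma_\alpha x)|\\
&\leq C\kappa^n|y-x|\,g^*(\gamma_\alpha x).
\end{split}
\end{equation}
The weights sum to $1$ at both $x$ and $y$, so (\ref{mean}) gives
\begin{align*}
g(y)-g(x)={}&\sum_\alpha p_\alpha(y)\big(g_\alpha(y)-g_\alpha(x)\big)\\
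&+\sum_\alpha\big(p_\alpha(y)-p_\alpha(x)\big)\big(g_\alpha(x)-g(x)\big).
\end{align*}
Apply (\ref{R}), (\ref{slow}) and Lemma \ref{chain}(c), divide by $|y-x|$, and take the supremum over $y$:
$$g^*(x)\leq C\sum_\alpha p_\alpha(x)\Big(\kappa^ng^*(\gamma_\alpha x)+|\zeta|\,|g_\alpha(x)|+|g_\alpha(x)-g(x)|\Big).$$
Conditional expectation does not increase the $L^2$ norm, and $\|g^*(\gamma_\ba\bx)\|=M$. Step 1 therefore gives $M\leq C(\kappa^nM+|\zeta|+\sqrt{n\eta})$. We require $n$ to be so large that $C\kappa^n\leq\frac12$ here. Then
\begin{equation}\label{lip}
M\leq C\big(|\zeta|+\sqrt{n\eta}\big).
\end{equation}

\medskip\noindent
{\it Step 3: moving to a nearby point.} Put $u=u_0/(1+|\zeta|)$. We choose $u_0\in(0,1]$, depending only on $\Gamma$, smaller than the gaps between the intervals $I_b$ and such that $u_0|\tau_\alpha'|\leq\frac14$ for all words. Given $\bx$, draw a point $\by$ from $\nu$ conditioned on $B(\bx,u)$, independently of $\ba$. The points $\bx$ and $\by$ lie in the same interval. For nonnegative functions $F_\alpha$, estimate (\ref{AD}), Lemma \ref{chain}(c) and Fubini's theorem give
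$$\E F_\ba(\by)\leq\frac{C}{u^\delta}\iint_{|x-y|\leq u}\sum_\alpha p_\alpha(y)F_\alpha(y)\,d\nu(x)\,d\nu(y)\leq C\,\E F_\ba(\bx).$$
So (\ref{var}) also gives $\|g_\ba(\by)-g(\by)\|^2\leq Cn\eta$. With $R_\ba=R_\ba(\bx,\by)$, write
\begin{align*}
g(\by)-R_\ba g(\bx)={}&\big(g(\by)-g_\ba(\by)\big)+\big(g_\ba(\by)-R_\ba g_\ba(\bx)\big)\\
&+R_\ba\big(g_\ba(\bx)-g(\bx)\big).
\end{align*}
The first and third terms have norm at most $C\sqrt{n\eta}$. By (\ref{slow}), the second has norm at most $C\kappa^nuM$. Using (\ref{lip}) we obtain
\begin{equation}\label{transport}
\|g(\by)-R_\ba g(\bx)\|\leq C\big(\sqrt{n\eta}+\kappa^nu|\zeta|\big).
\end{equation}

\medskip\noindent
{\it Step 4: two branches disagree.} Given $\bx$, draw a second word $\bb$ with the same conditional law as $\ba$, independently of $(\ba,\by)$. Then (\ref{transport}) holds for $\bb$ too, and subtraction eliminates $g(\by)$:
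\begin{equation}\label{upper}
\|(R_\ba-R_\bb)g(\bx)\|\leq C\big(\sqrt{n\eta}+\kappa^nu|\zeta|\big).
\end{equation}

Condition on any value of $\bx$. Since $\delta>0$, (\ref{AD}) provides a constant $c_1>0$ such that $|\by-\bx|\geq c_1u$ with probability at least $\frac12$. Independently, $\ba$ and $\bb$ have different last letters with probability at least $c$, by Lemma \ref{chain}(a) and because $2r-1\geq2$ letters are available. Suppose that both events occur. Then $R_\ba/R_\bb=e^w$, where
$$w=\zeta\big((\tau_\ba-\tau_\bb)(\by)-(\tau_\ba-\tau_\bb)(\bx)\big).$$
The mean value theorem, (\ref{poles}) and the choice of $u_0$ give $cu|\zeta|\leq|w|\leq\frac12$. In this range $|e^w-1|\geq|w|/2$, so $|R_\ba-R_\bb|\geq cu|\zeta|$ by (\ref{R}). We have shown that
$$\E\big(|R_\ba-R_\bb|^2\,\big|\,\bx\big)\geq cu^2|\zeta|^2.$$
Multiply by $|g(\bx)|^2$, take expectations, and compare with (\ref{upper}):
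$$u|\zeta|\leq C\big(\sqrt{n\eta}+\kappa^nu|\zeta|\big).$$
Now fix $n$ so that $C\kappa^n\leq\frac12$ both here and in Step 2. This choice depends only on $\Gamma$, and it gives $u|\zeta|\leq C\sqrt{n\eta}$. Since $u|\zeta|\geq\frac12u_0\min(1,|\zeta|)$, we conclude that $\eta\geq c_\Gamma\min(1,|\zeta|^2)$. \qed

\section{Zeros of $\zz(s,\theta)$ at the point $s=\delta$}

It remains to prove Proposition \ref{point}. Suppose that $\zz(\delta,\theta)=0$. Step 1 above did not require $n$ to be large, so we may use (\ref{var}) with $n=1$, $\zeta=\eta=0$ and $\rr=\chi_\theta$. The variance vanishes. Since $g$ is continuous and $\nu$ has support $\Lambda$, we get for every letter $a$
\begin{equation}\label{equiv}
g(\gamma_ax)=\chi_\theta(\gamma_a)g(x),\qquad x\in\Lambda\setminus I_a.
\end{equation}
The map $\gamma_a$ sends $\Lambda\setminus I_a$ into itself, and its iterates converge there to its attracting fixed point $x_a\in\Lambda\cap I_{\bar a}$. Thus $|g|=|g(x_a)|$ on $\Lambda\setminus I_a$. There are at least four letters, so any two points of $\Lambda$ lie in a common set $\Lambda\setminus I_a$. Hence $|g|$ is constant on $\Lambda$, and equal to $1$ by our normalization. Taking $x=x_a$ in (\ref{equiv}) gives $\chi_\theta(\gamma_a)=1$ for all $a$, that is, $\theta=0$. \qed

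\begin{thebibliography}{99}

\bibitem{Borthwick} D. Borthwick, {\it Spectral theory of infinite-area hyperbolic surfaces}, 2nd ed., Progr. Math. 318, Birkh\"auser, 2016.

\bibitem{BJP} D. Borthwick, C. Judge and P. Perry, Selberg's zeta function and the spectral geometry of geometrically finite hyperbolic surfaces, {\it Comment. Math. Helv.} 80 (2005), 483--515.

\bibitem{BD} J. Bourgain and S. Dyatlov, Fourier dimension and spectral gaps for hyperbolic surfaces, {\it Geom. Funct. Anal.} 27 (2017), 744--771.

\bibitem{Brooks} R. Brooks, The spectral geometry of a tower of coverings, {\it J. Differential Geom.} 23 (1986), 97--107.

\bibitem{Button} J. Button, All Fuchsian Schottky groups are classical Schottky groups, {\it Geom. Topol. Monogr.} 1 (1998), 117--125.

\bibitem{Dolg} D. Dolgopyat, On decay of correlations in Anosov flows, {\it Ann. of Math.} 147 (1998), 357--390.

\bibitem{DJ} S. Dyatlov and L. Jin, Dolgopyat's method and the fractal uncertainty principle, {\it Anal. PDE} 11 (2018), 1457--1485.

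\bibitem{FP} K. Fedosova and A. Pohl, Meromorphic continuation of Selberg zeta functions with twists having non-expanding cusp monodromy, {\it Selecta Math.} 26 (2020), Paper No. 9.

\bibitem{Hajlasz} P. Haj{\l}asz, Sobolev spaces on an arbitrary metric space, {\it Potential Anal.} 5 (1996), 403--415.

\bibitem{JNS} D. Jakobson, F. Naud and L. Soares, Large degree covers and sharp resonances of hyperbolic surfaces, {\it Ann. Inst. Fourier} 70 (2020), 523--596. Earlier version: arXiv:1710.05666.

\bibitem{LS} F. Lequen and T. Sahlsten, Quantitative Fourier decay for Patterson--Sullivan measures of dimension larger than $1/2$, arXiv:2607.18010.

\bibitem{MN} M. Magee and F. Naud, Explicit spectral gaps for random covers of Riemann surfaces, {\it Publ. Math. IH\'ES} 132 (2020), 137--179.

\bibitem{MM} R. Mazzeo and R. Melrose, Meromorphic extension of the resolvent on complete spaces with asymptotically constant negative curvature, {\it J. Funct. Anal.} 75 (1987), 260--310.

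\bibitem{Naud05} F. Naud, Expanding maps on Cantor sets and analytic continuation of zeta functions, {\it Ann. Sci. \'Ecole Norm. Sup.} 38 (2005), 116--153.

\bibitem{Naud18} F. Naud, Spectral gaps and abelian covers of convex co-compact surfaces, arXiv:1803.03446.

\bibitem{OhWinter} H. Oh and D. Winter, Uniform exponential mixing and resonance free regions for convex cocompact congruence subgroups of $\mathrm{SL}_2(\Z)$, {\it J. Amer. Math. Soc.} 29 (2016), 1069--1115.

\bibitem{PP} W. Parry and M. Pollicott, {\it Zeta functions and the periodic orbit structure of hyperbolic dynamics}, Ast\'erisque 187--188, 1990.

\bibitem{Patterson} S. J. Patterson, On a lattice-point problem in hyperbolic space and related questions in spectral theory, {\it Ark. Mat.} 26 (1988), 167--172.

\bibitem{PatPerry} S. J. Patterson and P. Perry, The divisor of Selberg's zeta function for Kleinian groups, {\it Duke Math. J.} 106 (2001), 321--390.

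\bibitem{Randol} B. Randol, Small eigenvalues of the Laplace operator on compact Riemann surfaces, {\it Bull. Amer. Math. Soc.} 80 (1974), 996--1000.

\bibitem{Soares} L. Soares, Uniform resonance free regions for convex cocompact hyperbolic surfaces and expanders, arXiv:2101.05757.

\bibitem{Sullivan} D. Sullivan, The density at infinity of a discrete group of hyperbolic motions, {\it Publ. Math. IH\'ES} 50 (1979), 171--202.

\end{thebibliography}
\end{document}
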